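\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\spanop}{span}
\DeclareMathOperator{\supp}{supp}

\newcommand{\R}{\mathbb R}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\title[The Discrete $L_p$ Minkowski Problem by Iteration]
{The Discrete $L_p$ Minkowski Problem for Negative $p$ by Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Shan's homological criterion
for the discrete $L_p$ Minkowski problem with $p<0$. The proof iterates
an explicit map on polytopes that decreases volume by Minkowski's
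inequality, and it uses no derivatives, flows, or homology theory.
We also show that all positive masses can be prescribed whenever the
support contains a basis together with its negative, and we recover
the antipodal and even cases.
\end{abstract}
\maketitle

\section{Introduction}

The Minkowski problem asks which measures on the unit sphere are surface
area measures of convex bodies. Its $L_p$ version, due to Lutwak
\cite{Lutwak}, asks the same question for the measures
$dS_p(K,\cdot)=h_K^{1-p}\,dS_K$. We refer to \cite{ChouWang,HLYZ,Lutwak}
for $p>1$, to \cite{ChenLiZhu} for $0<p<1$, and to \cite{BLYZ} for the
logarithmic case $p=0$.

Much less is known for $p<0$, a range that includes the centro-affine
exponent $p=-n$. Measures with a density were treated in
\cite{BBCY,ChouWang} for $-n<p<0$ and by Guang, Li, and Wang
\cite{GuangLiWang} for $p<-n$. Zhu \cite{ZhuCentroAffine,ZhuNegative}
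solved the discrete problem for positively spanning supports without
essential subspaces. Shan \cite{Shan} recently found a homological
condition on the support that covers Zhu's theorem as well as all
spanning antipodal supports. A topological approach to the discrete
dual Minkowski problem is the subject of \cite{Monahan}, whose proofs
we have not seen.

In this paper, we give a simpler proof of Shan's criterion.
Let $U=\{u_1,\ldots,u_N\}\subset S^{n-1}$ and $E=\{1,\ldots,N\}$, and
write $\pos$ for the set of nonnegative linear combinations. Call
$I\subset E$ \emph{spanning} if $\pos\{u_i:i\in I\}=\R^n$. When $E$ is
spanning, the deletion complex of \cite{Shan} is
\[
 \Dcal_+(U)=\{J\subset E:E\setminus J\text{ is spanning}\}.
\]
The complex $\{\varnothing\}$ has empty realization. It is not
contractible, and
$\widetilde H_{-1}(\{\varnothing\};\mathbb Z_2)=\mathbb Z_2$.

\begin{theorem}\label{thm:main}
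Let $p<0$, and let $U=\{u_1,\ldots,u_N\}$ be a set of $N$ distinct unit
vectors with $\pos U=\R^n$. Suppose that $\Dcal_+(U)$ is not
contractible, as is the case if
\[
 \widetilde H_k\bigl(\Dcal_+(U);\mathbb Z_2\bigr)\neq0
 \quad\text{for some }k\geq-1.
\]
Then, for all $\alpha_1,\ldots,\alpha_N>0$, some polytope $P$ with the
origin in its interior satisfies
\begin{equation}\label{eq:target}
 S_p(P,\cdot)=\sum_{i=1}^N\alpha_i\delta_{u_i}.
\end{equation}
\end{theorem}

With the homological hypothesis, this is \cite[Theorem~1.1]{Shan}.
The argument given there also yields the form stated here, so our
contribution to Theorem~\ref{thm:main} is the proof.

In terms of the support numbers $h_i$ and facet areas $a_i$ of $P$,
equation \eqref{eq:target} reads $h_i^{1-p}a_i=\alpha_i$. We solve this
for $h_i$ and iterate: up to a common factor, the next polytope is cut
out by the inequalities
\begin{equation}\label{eq:rule}
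 \langle x,u_i\rangle\leq(\alpha_i/a_i)^{1/(1-p)},
\end{equation}
where the $i$th inequality is dropped if $a_i=0$. Away from fixed
points, this step lowers the volume. If there is no solution, every
orbit must therefore lose a facet, and a lost facet never returns.
Recording the lost facets contracts $\Dcal_+(U)$.

From \cite{Shan} we keep the volume functional with the constraint
$\sum\alpha_ih_i^p=1$, the estimate of volume by an inscribed cone, and
the plan of pushing the parameter space into its boundary. That plan is
carried out in \cite{Shan} by extending the volume to a $C^1$ function
across the boundary, patching together an outward descent field, and
proving that the exit time of its flow is continuous. Relative
homology, the complement model for Alexander duality, and Lagrange
multipliers then finish the argument. None of these steps is needed
here. We use instead one classical fact, Minkowski's first inequality.

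The rule \eqref{eq:rule} has a close relative in the work of Ivaki
\cite{Ivaki}, who built on Petty \cite{Petty} and Lutwak
\cite{LutwakAffine} to solve $L_p$ Minkowski problems with continuous
data by iterating curvature image operators. Those operators compute a
new curvature function from the old support function, so each step
solves a classical Minkowski problem. Our map runs in the opposite
direction and is explicit. Its monotonicity comes from the same pairing
of Minkowski's inequality with an inequality of H\"older type. The final
topological step is a discrete-time form of Wa\.zewski's retract
argument \cite{Wazewski}.

By writing down a single cycle in $\Dcal_+(U)$, we also obtain the
following result. It extends the existence part of
\cite[Theorem~1.2]{Shan}, where the whole support is assumed antipodal.

\begin{theorem}\label{thm:basis}
Let $p<0$, and let $U=\{u_1,\ldots,u_N\}$ be a set of $N$ distinct unit
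vectors containing $\pm b_1,\ldots,\pm b_n$ for some basis
$b_1,\ldots,b_n$ of $\R^n$. Then, for all $\alpha_1,\ldots,\alpha_N>0$,
some polytope with the origin in its interior satisfies
\eqref{eq:target}.
\end{theorem}

The iteration preserves origin symmetry, which gives
\cite[Corollary~1.3]{Shan} as well.

\begin{corollary}\label{cor:even}
Let $p<0$, and let $\mu$ be a nonzero finite measure on $S^{n-1}$ whose
support $U$ is finite and satisfies $U=-U$. Then $\mu=S_p(P,\cdot)$ for
some polytope $P$ with the origin in its interior if and only if
$\spanop U=\R^n$. If, in addition, $\mu$ is even, then $P$ may be taken
origin-symmetric.
\end{corollary}

\section{Preliminaries}\label{sec:preliminaries}

Let $n\geq2$. We denote volume by $V$, the unit ball of $\R^n$ by $B$,
and the volume of the unit ball of $\R^{n-1}$ by $\kappa_{n-1}$. A convex
body $K$ has support function $h_K$ and surface area measure $S_K$.
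For a polytope, $S_K$ places the area of each facet at its outer unit
normal, and these normals positively span $\R^n$. If the origin is
interior to $K$, then
\begin{equation}\label{eq:scaling}
 S_p(cK,\cdot)=c^{n-p}S_p(K,\cdot),\qquad c>0.
\end{equation}

We use the following textbook facts. With respect to the Hausdorff
metric, $V(K)$ is continuous and $S_K$ is weakly continuous
\cite[Sections~1.8 and~4.2]{Schneider}. For convex bodies $K$ and $L$,
\begin{equation}\label{eq:minkowski}
 \int h_K\,dS_K=nV(K),
 \qquad
 \int h_L\,dS_K\geq nV(K)^{\frac{n-1}{n}}V(L)^{\frac1n}.
\end{equation}
These are the volume formula and Minkowski's first inequality
\cite[Section~5.1 and Theorem~7.2.1]{Schneider}. The equality case of
the latter is not needed.

For $t\in[0,\infty)^N$, put $\supp t=\{i:t_i>0\}$, and let
$\one=(1,\ldots,1)$. Rescaling the usual geometric realization along
rays, we realize a simplicial complex $\Dcal$ on $E$ as the compact set
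\begin{equation}\label{eq:realization}
 |\Dcal|=\bigl\{y\in[0,1]^N:\max_i y_i=1,\ \supp y\in\Dcal\bigr\}.
\end{equation}

\section{The iteration in reciprocal coordinates}\label{sec:iteration}

In this section and the next, we fix $q=-p>0$, distinct unit vectors
$u_1,\ldots,u_N$ that positively span $\R^n$, and masses
$\alpha_1,\ldots,\alpha_N>0$.

\subsection{Polytopes with fixed normal directions}

Our coordinates are $t_i=1/h_i$. Set
\begin{align*}
 X&=\{t\in[0,\infty)^N:\supp t\text{ is spanning}\},\\
 X_0&=\{t\in X:t_i=0\text{ for some }i\},\\
 X_\alpha&=\Bigl\{t\in X:\sum_i\alpha_it_i^q=1\Bigr\}.
\end{align*}
For $t\in X$, let
\[
 P(t)=\{x\in\R^n:t_i\langle x,u_i\rangle\leq1\text{ for all }i\in E\},
\]
and write $W(t)=V(P(t))$ and $a_i(t)=S_{P(t)}(\{u_i\})$.

The function $\max_it_i\langle v,u_i\rangle$ is positive and continuous
in $(t,v)\in X\times S^{n-1}$, and its reciprocal is the radial function
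of $P(t)$. Hence $P(t)$ is a polytope with the origin in its interior,
and it depends continuously on $t$. All the measures $S_{P(t)}$ are
concentrated on the finite set $U$, so $W$ and the $a_i$ are continuous
on $X$. Since the $u_i$ are distinct, a facet with outer normal $u_i$
can only come from the $i$th inequality. Thus
\begin{equation}\label{eq:facet}
 a_i(t)>0
 \quad\Longrightarrow\quad
 t_i>0\ \text{ and }\ h_{P(t)}(u_i)=1/t_i.
\end{equation}

\subsection{A map that decreases volume}

For $t\in X$, define $T(t)$ by
\begin{equation}\label{eq:T}
 T(t)_i=\left(\frac{a_i(t)}{\lambda(t)\alpha_i}\right)^{1/(1+q)},
\end{equation}
where $\lambda(t)>0$ is the number for which
$\sum_i\alpha_iT(t)_i^q=1$. The support of $T(t)$ indexes the facet
normals of $P(t)$ and is therefore spanning. So $T:X\to X_\alpha$ is a
continuous map. By \eqref{eq:facet},
\begin{equation}\label{eq:support}
 \supp T(t)\subset\supp t,
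 \qquad\text{and hence}\qquad T(X_0)\subset X_0.
\end{equation}

\begin{lemma}\label{lem:descent}
If $t\in X_\alpha$ and $T(t)\neq t$, then $W(T(t))<W(t)$.
\end{lemma}

\begin{proof}
Put $s=T(t)$ and $\lambda=\lambda(t)$, so that
$a_i(t)=\lambda\alpha_is_i^{1+q}$. Since $h_{P(s)}(u_i)\leq1/s_i$ for
$i\in\supp s$, Minkowski's inequality gives
\begin{equation}\label{eq:upper}
 nW(t)^{\frac{n-1}{n}}W(s)^{\frac1n}
 \leq\sum_{i\in\supp s}\frac{a_i(t)}{s_i}
 =\lambda\sum_i\alpha_is_i^q=\lambda.
\end{equation}
For $i\in\supp t$, the weighted arithmetic--geometric mean inequality
gives
\[
 \frac{q}{1+q}\cdot\frac{s_i^{1+q}}{t_i}+\frac1{1+q}\,t_i^q\geq s_i^q,
\]
with equality only if $s_i=t_i$. Both $s$ and $t$ vanish outside
$\supp t$, and $s\neq t$, so one of these inequalities is strict.
Multiply by $\alpha_i$ and sum. As $s,t\in X_\alpha$, the result is
$\sum_{i\in\supp t}\alpha_is_i^{1+q}/t_i>1$. By \eqref{eq:facet} and the
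volume formula,
\[
 nW(t)=\sum_{i\in\supp t}\frac{a_i(t)}{t_i}>\lambda.
\]
Comparison with \eqref{eq:upper} gives $W(s)<W(t)$.
\end{proof}

\begin{lemma}\label{lem:loss}
Suppose that $T$ has no fixed point in $(0,\infty)^N$. Then, for every
compact $C\subset X$, there is $k\geq1$ such that $T^k(C)\subset X_0$.
\end{lemma}

\begin{proof}
Choose $M>0$ so that $Y=\{t\in X_\alpha:W(t)\leq M\}$ contains $T(C)$.
By Lemma~\ref{lem:descent}, $T(Y)\subset Y$.

Put $r=\min_i\alpha_i^{1/q}$, and let $t\in Y$. Then $t_i\leq1/r$ for
all $i$, so $rB\subset P(t)$. For nonzero $x\in P(t)$, the cone with
base $rB\cap x^\perp$ and apex $x$ lies in $P(t)$, whence
$\kappa_{n-1}r^{n-1}|x|/n\leq M$. Thus $P(t)\subset RB$ for some $R>r$
independent of $t\in Y$. Let
\[
 Z=Y\cap[1/R,1/r]^N.
\]
If $t\in Y\setminus Z$, then $t_i<1/R$ for some $i$. By
\eqref{eq:facet}, $a_i(t)=0$, and so $T(t)\in X_0$.

The set $Z$ is compact and contains no fixed point. By
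Lemma~\ref{lem:descent} and continuity, there is $\delta>0$ such that
$W(T(t))\leq W(t)-\delta$ on $Z$. Fix an integer $m>M/\delta$, and let
$t\in C$. Since $W>0$, the points $T(t),\ldots,T^m(t)$ of $Y$ cannot all
lie in $Z$. One of them is therefore mapped into $X_0$, and
\eqref{eq:support} gives $T^{m+1}(t)\in X_0$.
\end{proof}

\section{Contraction and the general existence theorem}
\label{sec:topology}

Let $D=|\Dcal_+(U)|$, realized as in \eqref{eq:realization}.

\begin{proposition}\label{prop:contraction}
If $T$ has no fixed point in $(0,\infty)^N$, then $D$ is nonempty and
contractible.
\end{proposition}

\begin{proof}
For $t\in X_0$, define
\[
 \tau(t)=\max_{I\text{ spanning}}\ \min_{i\in I}t_i>0,
 \qquad
 \rho(t)_i=\max\Bigl\{0,\,1-\frac{t_i}{\tau(t)}\Bigr\}.
\]
The vector $\rho(t)$ vanishes on a spanning set, namely any $I$
attaining the maximum, and it equals $1$ wherever $t$ vanishes. So
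$\rho:X_0\to D$ is a continuous map. If $y\in D$, then $\one-y$ has a
zero coordinate and equals $1$ on the spanning set $E\setminus\supp y$.
Hence
\[
 \one-y\in X_0,\qquad\tau(\one-y)=1,\qquad\rho(\one-y)=y.
\]

The set $C=\{\one\}\cup\{\one-\theta y:y\in D,\ 0\leq\theta\leq1\}$ is a
compact subset of $X$. By Lemma~\ref{lem:loss}, some iterate $F=T^k$
maps $C$ into $X_0$. In particular, $D$ contains the point
$\rho(F(\one))$. For $y\in D$ and $0\leq\theta\leq1$, put
\begin{align*}
 G_\theta(y)&=\rho\bigl((1-\theta)(\one-y)+\theta F(\one-y)\bigr),\\
 H_\theta(y)&=\rho\bigl(F(\one-\theta y)\bigr).
\end{align*}
By \eqref{eq:support}, the convex combination in the first line has the
same support as $\one-y$ when $\theta<1$, so it lies in $X_0$ for all
$\theta$. Thus $G$ and $H$ are homotopies of maps $D\to D$. Now $G_0$ is
the identity, $G_1=H_1$, and $H_0$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
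By Proposition~\ref{prop:contraction}, $T$ has a fixed point
$t\in(0,\infty)^N$. By \eqref{eq:T},
$a_i(t)=\lambda(t)\alpha_it_i^{1-p}>0$ for every $i$, and
\eqref{eq:facet} turns this into
\[
 h_{P(t)}(u_i)^{1-p}a_i(t)=\lambda(t)\alpha_i.
\]
By \eqref{eq:scaling}, the polytope $\lambda(t)^{-1/(n-p)}P(t)$
satisfies \eqref{eq:target}.
\end{proof}

\section{Antipodal pairs and even data}\label{sec:antipodal}

In \cite{Shan}, the homology needed for antipodal and even data is
obtained from a theorem of Ayzenberg, Beketov, and Magai \cite{ABM} and
from the homology of matroid complexes \cite{Bjorner}. One explicit
cycle suffices in each case. It is a join of boundaries of simplices,
a construction familiar from matroid theory. By a \emph{transversal} of
a partition we mean a set with exactly one element in each block.

\begin{lemma}\label{lem:cycle}
Let $\Dcal$ be a simplicial complex on a finite set that is partitioned
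into nonempty blocks. Suppose that the complement of every transversal
is a face of $\Dcal$, and that one of these faces is maximal. Then
$\Dcal$ has nonzero reduced homology over $\mathbb Z_2$.
\end{lemma}

\begin{proof}
In the augmented chain complex over $\mathbb Z_2$, let $z$ be the sum of
the complements of all transversals. Each term of $\partial z$ is the
complement of a set with two elements in one block and one in every
other block. Such a set contains exactly two transversals, so the terms
cancel in pairs and $\partial z=0$. A maximal face occurs in $z$ but in
no boundary, so $z$ is not a boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Let $L_j=\spanop\{b_1,\ldots,b_j\}$ and $L_0=\{0\}$. Partition $E$ into
the $2n$ nonempty blocks
\[
 E_j^\pm=\{i:u_i\in L_{j-1}\pm(0,\infty)b_j\},\qquad1\leq j\leq n.
\]
A convex cone that contains $L_{j-1}$, and a vector of $L_j$ strictly on
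each side of $L_{j-1}$, contains $L_j$. By induction on $j$, every
transversal is spanning. The transversal indexing
$\pm b_1,\ldots,\pm b_n$ has no proper spanning subset, so its
complement is a maximal face of $\Dcal_+(U)$. Now apply
Lemma~\ref{lem:cycle} and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:even}]
The condition $\spanop U=\R^n$ is necessary because $U$ must be the set
of facet normals of $P$. It is sufficient by Theorem~\ref{thm:basis}.

Suppose that it holds and that $\mu=\sum_i\alpha_i\delta_{u_i}$ is even.
Number the directions so that $N=2m$ and $u_{m+i}=-u_i$, and let
\[
 \Lambda=\{t\in\R^N:t_{m+i}=t_i\text{ for }1\leq i\leq m\}.
\]
For $t\in X\cap\Lambda$, the polytope $P(t)$ is origin-symmetric, so
$T(t)\in\Lambda$. The linear subspace $\Lambda$ also contains $\one$,
and $\rho(X_0\cap\Lambda)\subset\Lambda$. Hence the proofs of
Lemma~\ref{lem:loss} and Proposition~\ref{prop:contraction} remain valid
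when $X$, $X_0$, $X_\alpha$, and $D$ are intersected with $\Lambda$.
They show that $T$ has a fixed point in $(0,\infty)^N\cap\Lambda$ unless
$D\cap\Lambda$ is contractible.

The first $m$ coordinates identify $D\cap\Lambda$ with the realization
of
\[
 \Dcal_e=\bigl\{J\subset\{1,\ldots,m\}:
 \spanop\{u_i:i\leq m,\ i\notin J\}=\R^n\bigr\}.
\]
Choose a basis $b_1,\ldots,b_n$ among $u_1,\ldots,u_m$, define $L_j$ as
above, and take the blocks $\{i\leq m:u_i\in L_j\setminus L_{j-1}\}$,
$1\leq j\leq n$. Every transversal indexes a basis, so its complement is
a maximal face of $\Dcal_e$. By Lemma~\ref{lem:cycle}, $D\cap\Lambda$ is
not contractible. Thus $T$ has a fixed point
$t\in(0,\infty)^N\cap\Lambda$. As in the proof of
Theorem~\ref{thm:main}, a dilate of the origin-symmetric polytope $P(t)$
has $L_p$ surface area measure $\mu$.
\end{proof}

\end{document}
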